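\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \dist {{\rm dist}}
\def \RR {\mathbb R}
\def \NN {\mathbb N}
\def \EE {\mathbb E}
\def \ZZ {\mathbb Z}
\def \TT {\mathbb T}
\def \eps {\varepsilon}
\def \osc {\mathrm{Osc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Uniform spectrum on the infinite-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a measurable function on $\TT^{\infty}$ which is Lipschitz for the $\ell_p$-metric, where $1 \leq p \leq \infty$. We prove that $f$ is continuous in the product topology on a parallel infinite-dimensional subtorus, and hence uniformly close to a constant on a smaller one. This answers two questions of Faifman and Klartag. We determine how large the subtorus can be, by means of a sharp bound for the oscillation on a random subtorus. On $\TT^n$ with the Euclidean metric, the bound yields oscillation at most $\eps$ in the optimal dimension, of order $\eps \sqrt{n}$, in place of the logarithmic dimension known before.
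\end{abstract}

\section{Background and Results}

A Lipschitz function of many variables tends to be almost constant on some large subset with the same structure as its domain. Milman \cite{milman} discovered this for great subspheres of the Euclidean sphere, and the limiting constants form the {\it spectrum} of the function. In infinite dimensions the spectrum may be empty. This happens on the sphere of a Hilbert space, by Odell and Schlumprecht \cite{OS}, though not on the sphere of $c_0$, by Gowers \cite{gowers}. This note concerns the torus, where the phenomenon was studied by Faifman, Klartag and Milman \cite{FKM} in finite dimensions and by Faifman and Klartag \cite{FK} in infinite dimensions.

\medskip We first fix notation. Let $\TT = \RR/\ZZ$, write $|t|$ for the distance from $t \in \TT$ to zero, and let $[n] = \{1,\ldots,n\}$. Measurability on $\TT^{\infty} = \TT^{\NN}$ refers to the completed product measure $\sigma$. For $1 \leq p \leq \infty$ we set
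$$ \dist_p(x,y) = \big\| \, (|x_i - y_i|)_{i \geq 1} \, \big\|_{\ell_p} \in [0, \infty]. $$
The {\it parallel subtorus} through $x$ with the set of free coordinates $I \subseteq \NN$ is
$$ M(I,x) = \{ y \, ; \, y_i = x_i \ \text{for all} \ i \notin I \}. $$
Its dimension is $\# I$. We write $\osc(f;M) = \sup_M f - \inf_M f$, and we use the same notation on $\TT^n$. The {\it essential range} of a measurable function $f$ is the non-empty set of all $a \in \RR$ such that $\sigma(|f - a| < \eps) > 0$ for every $\eps > 0$.

\medskip The main theorem of \cite{FK} states that if $1 < p \leq \infty$ and $f$ is measurable and $\dist_p$-Lipschitz, then for some $a \in \RR$ and every $\eps > 0$ there is a parallel infinite-dimensional subtorus $M$ on which $|f - a| < \eps$ {\it almost everywhere}. That paper asks whether the result holds for $p = 1$, and whether for $p = \infty$ the bound can be made to hold at every point of $M$. Since $\dist_p \leq \dist_1$, our first theorem answers both questions affirmatively, the second one for all $p$.

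\begin{theorem}
Let $f: \TT^{\infty} \to \RR$ be measurable and continuous with respect to $\dist_1$. Then there is an infinite set $I \subseteq \NN$ such that, for almost every $x$, the restriction of $f$ to $M(I,x)$ is continuous in the product topology.

Consequently, for every $a$ in the essential range of $f$ and every $\eps > 0$, there is a parallel infinite-dimensional subtorus $M$ with
$$ \sup_{y \in M} |f(y) - a| < \eps. $$
\label{thm_main}
\end{theorem}

The second assertion follows from the first. Indeed, choose $x$ with $|f(x) - a| < \eps/2$ such that $f$ is continuous on $M(I,x)$, and take $M = M(I \setminus [N], x)$ for a large $N$. Examples in \cite{FK} show that neither measurability nor continuity can be omitted.

\medskip We turn to the size of the subtorus. The construction in \cite{FK} selects the $k$-th free coordinate from a block of more than $2^{(k-1)^2}$ indices. Far denser sets are available. Given $\delta = (\delta_i)_{i \geq 1}$ with $\delta_i \in [0,1]$, the {\it $\delta$-random set} $I$ contains each $i$ with probability $\delta_i$, independently. We write $\EE^*$ for the outer expectation, that is, the infimum of the expectations of measurable majorants. Set
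$$ c_p = \frac{1}{2 (p+1)^{1/p}} \quad (1 \leq p < \infty), \qquad \qquad c_{\infty} = \frac{1}{2}. $$

\begin{theorem}
Let $1 \leq p \leq \infty$ and let $f: \TT^{\infty} \to \RR$ be measurable and $1$-Lipschitz with respect to $\dist_p$. Let $I$ be the $\delta$-random set, let $x$ be an independent uniform point of $\TT^{\infty}$, and let $M = M(I,x)$. Then
\begin{equation}
\EE^* \Big[ \sup_M f - f(x) \Big] \leq c_p \| \delta \|_p \qquad \text{and} \qquad \EE^* \, \osc(f;M) \leq 2 c_p \| \delta \|_p.
\label{eq_sharp}
\end{equation}
For each $p$, both constants are best possible.
\label{thm_random}
\end{theorem}

This inequality leads to the exact threshold for the growth of the set of free coordinates.

\begin{theorem}
Let $1 \leq p \leq \infty$, and let $1 \geq \delta_1 \geq \delta_2 \geq \ldots > 0$ satisfy $\sum_i \delta_i = \infty$. Call a set $I \subseteq \NN$ large if
$$ \liminf_{n \to \infty} \frac{\#(I \cap [n])}{\delta_1 + \ldots + \delta_n} \geq 1. $$
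\begin{enumerate}
\item[(i)] Suppose that $p < \infty$ and $\sum_i \delta_i^p < \infty$, or that $p = \infty$ and $\delta_i \to 0$. Then for every measurable $\dist_p$-Lipschitz function, both assertions of Theorem \ref{thm_main} hold with large sets of free coordinates.
\item[(ii)] In all other cases there is a Borel $\dist_p$-Lipschitz function $f$ such that $\osc(f; M(I,x)) \geq 1$ for every large $I$ and every $x$.
\end{enumerate}
\label{thm_growth}
\end{theorem}

For the Euclidean metric, for instance, one can guarantee $\sqrt{n} / \log^{\alpha} n$ free coordinates among the first $n$, for all large $n$, if and only if $\alpha > 1/2$. For $p = 1$ case (i) never occurs, so Theorem \ref{thm_main} comes with no rate at all.

\medskip It is proved in \cite{FKM} that a function on $\TT^n$ which is $1$-Lipschitz for $\dist_2$ has oscillation at most $\eps$ on a parallel subtorus of dimension of order $\log n / (\log \log n + \log (1/\eps))$. The optimal dependence on $n$ was left open there. It is given by the next theorem.

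\begin{theorem}
Let $1 \leq p \leq \infty$ and $1 \leq k \leq n$, and let $f: \TT^n \to \RR$ be $1$-Lipschitz with respect to $\dist_p$. If $M$ is chosen uniformly among the $k$-dimensional parallel subtori, then
$$ \EE \, \osc(f;M) \leq \frac{2 c_p \, k}{(n-k+1)^{1 - 1/p}}. $$
\label{thm_finite}
\end{theorem}

In the other direction, the $1$-Lipschitz function $n^{1/p - 1} \sum_i |x_i|$ has oscillation $k / (2 n^{1-1/p})$ on every $k$-dimensional parallel subtorus. Thus for $p = 2$ and $0 < \eps \leq 1$, the largest dimension $k(n,\eps)$ in which oscillation at most $\eps$ can always be achieved satisfies
$$ \lfloor \eps \sqrt{n} \rfloor \leq k(n, \eps) \leq 2 \eps \sqrt{n}. $$

\medskip It was suggested in \cite{FK} that circles could be replaced by manifolds of bounded geometry. For Theorem \ref{thm_main} we can identify exactly the admissible products. Let $(X_i, d_i)$ be compact metric spaces carrying Borel probability measures $\mu_i$ of full support. On $X = \prod_i X_i$ define $\sigma$, $\dist_p$ and $M(I,x)$ as before. Let $N_i(r)$ be the least number of open balls of radius $r$ that cover $X_i$, and let $m_i(r) > 0$ be the infimum of the measures of such balls. Consider the condition
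\begin{equation}
\text{for every } r > 0 \text{ there is } N \text{ such that} \quad \sum_{i \, : \, N_i(r) \leq N} m_i(r) = \infty.
\label{eq_cond}
\end{equation}

\begin{theorem}
If (\ref{eq_cond}) holds, then Theorem \ref{thm_main} holds with $X$ in place of $\TT^{\infty}$. If (\ref{eq_cond}) fails, then there is a measurable $\dist_1$-Lipschitz function $f: X \to \{0,1\}$ that takes both values on $M(I,x)$ for every infinite $I$ and every $x$.
\label{thm_product}
\end{theorem}

Since $N_i(r) \leq 1/m_i(r/2)$, condition (\ref{eq_cond}) holds whenever $\inf_i m_i(r) > 0$ for all $r > 0$. This covers the torus, the cube $[0,1]^{\infty}$ and any power of a single space. By the Bishop--Gromov inequality, it also covers closed connected Riemannian manifolds with normalized volume, bounded dimension and diameter, and Ricci curvature bounded from below.

\medskip Random parallel subtori come from \cite{FKM, FK}, where the oscillation is estimated by Morrey-type inequalities. We use instead the fact that the supremum of $f$ over the free coordinates is again a $1$-Lipschitz function, so that coordinates can be freed one at a time. The tensorization by infimal convolution in Proposition \ref{prop_finite} follows the method of Maurey \cite{maurey}, which is dual to the transportation method of Talagrand \cite{talagrand}. The inductive choice of coordinates in Theorem \ref{thm_main} is of a kind familiar for products of finite sets; see \cite{MS, HK} for related results. We also use McShane's extension formula \cite{mcshane} and Bernstein's transfinite construction.

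\medskip Two points remain open. For fixed $\eps$, Theorem \ref{thm_finite} places the limit points of $k(n,\eps) / (\eps \sqrt{n})$ in $[\sqrt{3}, 2]$, and we have not determined them. Also, condition (\ref{eq_cond}) is sufficient for $\dist_p$-Lipschitz functions with $p > 1$, but we do not have an exact criterion for that smaller class.

\section{Proofs}

Integrals without a specified measure are taken with respect to the product probability measure. For a bounded function $f$ and a set of indices $I$ we define
$$ S_I f(x) = \sup_{y \in M(I,x)} f(y), $$
and we abbreviate $S_i = S_{\{i\}}$. Note that $S_I S_J = S_{I \cup J}$. If $f$ is $1$-Lipschitz with respect to $\dist_p$, then so is $S_I f$, being a supremum of such functions. We begin in finite dimensions.

\begin{proposition}
Let $1 \leq p \leq \infty$, let $f: \TT^n \to \RR$ be $1$-Lipschitz with respect to $\dist_p$, and let $I \subseteq [n]$ be the $\delta$-random set, where $\delta \in [0,1]^n$. Then
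$$ \EE \int S_I f \leq \int f + c_p \| \delta \|_p. $$
\label{prop_finite}
\end{proposition}

\begin{proof}
A function that is $1$-Lipschitz for $\dist_{\infty}$ is $1$-Lipschitz for every $\dist_p$, so the case $p = \infty$ follows by letting $p \to \infty$. Assume then that $p < \infty$ and that $W := c_p \|\delta\|_p > 0$, and set $\lambda = 1/(p W^{p-1})$. For a continuous $g: \TT^n \to \RR$ define
$$ Q_j g(x) = \max_{y \in M(\{j\},x)} \big[ g(y) - \lambda |x_j - y_j|^p \big]. $$
We claim that
\begin{equation}
(1 - \delta_j) \int g + \delta_j \int S_j g \leq \int Q_j g + \lambda (c_p \delta_j)^p.
\label{eq_circle}
\end{equation}
It suffices to prove this on each circle in the $j$-th direction. Identify the circle with $[-1/2,1/2]$ so that $g$ attains its maximum at zero. Define $T(t) = 0$ for $|t| \leq \delta_j/2$, and
$$ T(t) = {\rm sgn}(t) \, \frac{|t| - \delta_j/2}{1 - \delta_j} \qquad \text{for } \ \frac{\delta_j}{2} < |t| \leq \frac12. $$
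Then $\int g \circ T = (1 - \delta_j) \int g + \delta_j \max g$. The displacement $|t - T(t)|$ equals $|t|$ in the first range and $\delta_j (1/2 - |t|)/(1 - \delta_j)$ in the second. It is therefore uniformly distributed in $[0, \delta_j/2]$, and its $p$-th moment is $(c_p \delta_j)^p$. Integrating the inequality $g(T(t)) \leq Q_j g(t) + \lambda |t - T(t)|^p$ gives (\ref{eq_circle}).

\medskip For $j = 0, \ldots, n$ set $G_j = S_{I \setminus [j]} \, Q_1 \cdots Q_j f$. Fix $j \geq 1$ and consider
$$ g = S_{I \setminus [j]} \, Q_1 \cdots Q_{j-1} f, $$
which is independent of the event $\{ j \in I \}$. We have $G_{j-1} = S_j g$ if $j \in I$, and $G_{j-1} = g$ otherwise. Moreover $G_j = Q_j g$, because suprema over different variables commute. Conditioning on $I \setminus [j]$ and applying (\ref{eq_circle}), we get
$$ \EE \int G_{j-1} \leq \EE \int G_j + \lambda (c_p \delta_j)^p. $$
Summation over $j$ yields $\EE \int S_I f \leq \int G_n + W/p$. Finally, $s - \lambda s^p \leq (1 - 1/p) W$ for all $s \geq 0$, by Young's inequality. Hence
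$$ G_n(x) = \max_{y \in \TT^n} \big[ f(y) - \lambda \, \dist_p(x,y)^p \big] \leq f(x) + (1 - 1/p) W, $$
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_finite}]
Let $g$ be $1$-Lipschitz on $\TT^m$. Apply Proposition \ref{prop_finite} with $\delta_1 = \ldots = \delta_m = t$ and compare the terms of first order as $t \to 0$. This gives
$$ \frac{1}{m} \sum_{i=1}^m \int (S_i g - g) \leq c_p \, m^{1/p - 1}. $$
Draw the free coordinates $i_1, \ldots, i_k$ of $M$ uniformly without replacement. Given the first $j < k$ of them, $g = S_{\{i_1, \ldots, i_j\}} f$ is a $1$-Lipschitz function of the other $m = n - j$ variables. So the next draw increases the integral by at most $c_p (n-k+1)^{1/p-1}$ on average. Therefore $\EE \sup_M f \leq \int f + c_p k (n-k+1)^{1/p - 1}$. Add to this the same inequality for $-f$.
\end{proof}

We pass to infinite products. The next two lemmas hold on any product $X$ as in Section 1, without assuming (\ref{eq_cond}).

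\medskip Let $f: X \to \RR$ be bounded, measurable and $\dist_1$-continuous, and let $J \subseteq \NN$ be finite. For every $z \in \prod_{i \in J} X_i$, the function $x \mapsto f(z, x_{\NN \setminus J})$ is measurable. Indeed, this holds for almost every $z$ by Fubini's theorem, hence for a dense set of $z$, and hence for all $z$ by continuity. It follows that $S_J f$, a countable supremum of such functions, is measurable. It also follows that
$$ E_n f(x) = \int_X f(x_1, \ldots, x_n, y_{n+1}, y_{n+2}, \ldots) \, d\sigma(y) $$
is defined at every point. By the martingale convergence theorem, $E_n f \to f$ in $L^1(\sigma)$. If $f$ is $1$-Lipschitz for $\dist_p$ then so is $E_n f$, which is therefore continuous in the product topology.

\medskip The following lemma allows us to control $f$ on null sets.

\begin{lemma}
Let $1 \leq p \leq \infty$ and $\eta > 0$. Let $f: X \to \RR$ be bounded, measurable and $1$-Lipschitz with respect to $\dist_p$. Then there are uniformly bounded $1$-Lipschitz functions $F_1 \leq F_2 \leq \ldots$, with $F_n$ depending only on the first $n$ coordinates, whose limit $F$ satisfies
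$$ F \geq f \ \text{ everywhere}, \qquad \qquad \int F \leq \int f + \eta. $$
Moreover, for every $I \subseteq \NN$,
\begin{equation}
S_I F = \sup_n S_{I \cap [n]} F_n = \sup_n S_{I \cap [n]} F.
\label{eq_exhaust}
\end{equation}
\label{lem_majorant}
\end{lemma}

\begin{proof}
By Lusin's theorem there is a non-empty set $K \subseteq X$, compact in the product topology, such that $f|_K$ is continuous and $\sigma(X \setminus K) \cdot \osc(f;X) \leq \eta$. Let $b = \sup f$, and let $D_n(x,y)$ be the $\ell_p$-distance between the first $n$ coordinates of $x$ and $y$. Define
$$ F_n(x) = \min \Big\{ b, \ \min_{y \in K} \big[ f(y) + D_n(x,y) \big] \Big\}. $$
These functions are $1$-Lipschitz, increase with $n$, and lie between $\inf f$ and $b$. Since $F \leq f$ on $K$, we have $\int F \leq \int f + \eta$.

To see that $F(x) \geq f(x)$ we may assume that $F(x) < b$. Choose $y^n \in K$ with $F_n(x) = f(y^n) + D_n(x,y^n)$, and let $y \in K$ be a limit point of this sequence. For $n \geq m$ we have $f(y^n) + D_m(x,y^n) \leq F(x)$, and thus $f(y) + D_m(x,y) \leq F(x)$. Letting $m \to \infty$,
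$$ f(x) \leq f(y) + \dist_p(x,y) \leq F(x). $$
Finally, $S_I F = \sup_n S_I F_n$ and $S_I F_n = S_{I \cap [n]} F_n \leq S_{I \cap [n]} F \leq S_I F$. This proves (\ref{eq_exhaust}).
\end{proof}

\begin{lemma}
Let $h_n: X \to [0,\infty)$ be bounded, measurable and $1$-Lipschitz with respect to $\dist_1$, with $\int h_n \to 0$. Then $\int S_J h_n \to 0$ for every finite $J \subseteq \NN$.
\label{lem_finite}
\end{lemma}

\begin{proof}
Fix $r > 0$. In $M(J,x)$, consider the product of the balls of radius $r$ around the coordinates of a maximum point of $h_n$. Its relative measure is at least $\prod_{i \in J} m_i(r)$, and on it $h_n \geq S_J h_n(x) - r \cdot \# J$. Hence
$$ \int S_J h_n \leq r \cdot \# J + \prod_{i \in J} m_i(r)^{-1} \int h_n. $$
Let $n \to \infty$ and then $r \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_random}]
Suppose first that $f$ is bounded, and take $F_n$ and $F$ from Lemma \ref{lem_majorant}. By (\ref{eq_exhaust}), $S_I F(x)$ is a Borel function of $(I,x)$, and it majorizes $\sup_M f$. By monotone convergence and Proposition \ref{prop_finite},
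$$ \EE \, S_I F(x) = \lim_{n \to \infty} \EE \int S_{I \cap [n]} F_n \leq \int F + c_p \|\delta\|_p \leq \int f + \eta + c_p \|\delta\|_p. $$
As $\eta$ is arbitrary, the first inequality in (\ref{eq_sharp}) follows.

For a general $f$, let $f_k$ be its truncation to $[-k,k]$. Choose measurable majorants $Z_k$ of $\sup_M f_k - f_k(x) \geq 0$ with $\EE Z_k \leq c_p \|\delta\|_p + 1/k$. Then $\liminf_k Z_k$ majorizes $\sup_M f - f(x)$, and Fatou's lemma gives the first inequality. The second is the sum of the first for $f$ and for $-f$.

\medskip It remains to prove optimality. Fix $0 < \theta < 1$, and let $\delta_i = \theta$ for $i \leq n$ and $\delta_i = 0$ for $i > n$, so that $\|\delta\|_p = \theta n^{1/p}$. Let $x^* \in \RR^n$ be the non-decreasing rearrangement of $(|x_1|, \ldots, |x_n|)$. The map $x \mapsto x^*$ is $1$-Lipschitz from $\dist_p$ to $\ell_p$. Let $y, z \in M$ be obtained from $x$ by setting all free coordinates equal to $0$ and to $1/2$, respectively. For $i \leq n$, each of the samples $(|x_i|)$, $(|y_i|)$, $(|z_i|)$ is independent and identically distributed. Their quantile functions on $[0,1]$ are
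$$ \varphi_x(u) = \frac{u}{2}, \qquad \varphi_y(u) = \frac{(u - \theta)_+}{2(1-\theta)}, \qquad \varphi_z(u) = \frac{\min \{u, 1 - \theta\}}{2(1 - \theta)}. $$
These functions are Lipschitz. So the Glivenko--Cantelli theorem for the uniform distribution shows that $\EE \max_j |x^*_j - \varphi_x(j/n)| \to 0$, and likewise for $y$ and $z$. Consider the $1$-Lipschitz function
$$ f(w) = - \big\| w^* - (\varphi_y(j/n))_{j \leq n} \big\|_p. $$
Then $n^{-1/p} \, \EE f(y) \to 0$, and consequently
$$ \frac{\EE [f(y) - f(x)]}{n^{1/p}} \to \| \varphi_x - \varphi_y \|_{L^p[0,1]}, \qquad \frac{\EE [f(y) - f(z)]}{n^{1/p}} \to \| \varphi_z - \varphi_y \|_{L^p[0,1]}. $$
The graph of $\varphi_x - \varphi_y$ is a triangle of height $\theta/2$ over $[0,1]$, so the first limit is $c_p \theta$. For $\theta = 1/2$ we have $\varphi_z(u) - \varphi_y(u) = \min \{u, 1-u\}$, so the second limit is $c_p = 2 c_p \theta$. Thus neither constant can be lowered.
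\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_growth}]
(i) After rescaling $f$ and composing with $\arctan$, we may assume that $f$ is bounded and $1$-Lipschitz. Let $I$, $x$ and $M$ be as in Theorem \ref{thm_random}, and set $h_n = |f - E_n f|/2$. This function is $1$-Lipschitz, and $\int h_n \to 0$. For any $N$ we have $S_I h_n \leq S_{I \setminus [N]} S_{[N]} h_n$. Theorem \ref{thm_random}, applied to $S_{[N]} h_n$, gives
$$ \EE^* \sup_M h_n \leq \int S_{[N]} h_n + c_p \big\| (\delta_i)_{i > N} \big\|_p. $$
The last term tends to zero with $N$, by assumption. For fixed $N$, the integral tends to zero with $n$, by Lemma \ref{lem_finite}. Hence $\EE^* \sup_M h_n \to 0$, and along a subsequence $\sup_M h_n \to 0$ almost surely. So $f|_M$ is almost surely a uniform limit of continuous functions.

Since $\sum_i \delta_i = \infty$, the strong law of large numbers shows that $I$ is almost surely large. By Fubini's theorem, almost every $I$ satisfies the first assertion of Theorem \ref{thm_main}. The second follows as before, since the removal of finitely many indices leaves a large set large.

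\medskip (ii) If $p = \infty$, then $\delta_i \geq \theta > 0$ for all $i$. The function $f(x) = \limsup_n n^{-1} \sum_{i \leq n} |x_i|$ is Borel and $1$-Lipschitz. If $I$ is large, then moving all free coordinates from $0$ to $1/2$ increases $f$ by at least $\theta/2$. A multiple of $f$ is as required.

Now let $p < \infty$ and $\sum_i \delta_i^p = \infty$. Choose $0 = n_0 < n_1 < \ldots$ so that the blocks $C_j = [n_j] \setminus [n_{j-1}]$ satisfy
$$ s_j := \Big( \sum_{i \in C_j} \delta_i^p \Big)^{1/p} \geq 2 n_{j-1} + 4. $$
For $i \in C_j$ put $a_i = (\delta_i / s_j)^{p-1}$. On each block these weights are non-increasing and at most one, and $\sum_{i \in C_j} a_i \delta_i = s_j$. By H\"older's inequality, $u_j(x) = \sum_{i \in C_j} a_i |x_i|$ is $1$-Lipschitz. Hence so is the Borel function
$$ f(x) = \limsup_{j \to \infty} \, \dist(u_j(x), \ZZ). $$
Let $I$ be large. For all sufficiently large $j$ and all $n \in C_j$,
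$$ \sum_{n_{j-1} < i \leq n} \Big( 1_I(i) - \frac{\delta_i}{2} \Big) \geq - n_{j-1}. $$
Summation by parts gives $\sum_{i \in I \cap C_j} a_i \geq s_j/2 - n_{j-1} \geq 2$. So as the free coordinates in $C_j$ vary, $u_j$ ranges over an interval of length at least one. The blocks are disjoint, and therefore $f$ takes both of the values $0$ and $1/2$ on every $M(I,x)$. The function $2f$ is as required.
\end{proof}

For $p = 1$, the bound (\ref{eq_sharp}) is finite only when $I$ is almost surely finite. In that case the free coordinates must be chosen according to the function, and the next lemma provides them.

\begin{lemma}
Assume (\ref{eq_cond}). Let $g_1, \ldots, g_k: X \to \RR$ be bounded, measurable and $1$-Lipschitz with respect to $\dist_1$, and let $\eta > 0$. Then there are arbitrarily large $i$ such that
$$ \int S_i g_j \leq \int g_j + \eta \qquad \qquad (j = 1, \ldots, k). $$
\label{lem_step}
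\end{lemma}

\begin{proof}
Let $r = \eta/12$ and take $N$ from (\ref{eq_cond}). Choose $n$ so large that the $1$-Lipschitz function $h = \frac12 \max_j |g_j - E_n g_j|$ satisfies $N \int h \leq \eta/6$. For $i > n$ we have $S_i g_j \leq E_n g_j + 2 S_i h$. It thus suffices to find arbitrarily large $i$ with $\int S_i h \leq \eta/2$.

If $N_i(r) \leq N$, cover $X_i$ by open balls $B_{i,1}, \ldots, B_{i,N}$ of radius $r$, repetitions allowed, and set $\rho_{i,l}(x) = 1_{B_{i,l}}(x_i) / \mu_i(B_{i,l})$. On a fiber $M(\{i\},x)$, one of these balls contains a maximum point of $h$, and $h \geq S_i h - 2r$ on that ball. Since $h \geq 0$,
\begin{equation}
\int S_i h \leq 2r + \sum_{l=1}^N \int h \, \rho_{i,l}.
\label{eq_balls}
\end{equation}
Let $J$ be a finite set of such indices $i$, and let $W = \sum_{i \in J} m_i(r)$. For fixed $l$ the variables $\rho_{i,l}$ are independent, with mean one and variance at most $1/m_i(r)$. Hence $W^{-1} \sum_{i \in J} m_i(r) \rho_{i,l}$ has mean one and variance at most $1/W$. Averaging (\ref{eq_balls}) and using the Cauchy--Schwarz inequality,
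$$ \min_{i \in J} \int S_i h \leq \frac{1}{W} \sum_{i \in J} m_i(r) \int S_i h \leq 2r + N \int h + \frac{N \sup h}{\sqrt{W}}. $$
By (\ref{eq_cond}) we may take $\min J$ and $W$ as large as we please. The right-hand side is then at most $\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} and of the first part of Theorem \ref{thm_product}]
The torus satisfies (\ref{eq_cond}), so we work on a product $X$ with this property. Only the first assertion of Theorem \ref{thm_main} needs proof, and by passing to $\arctan f$ we may assume that $|f| \leq 2$. For $L \in \NN$ define
$$ f_L^-(x) = \inf_{y \in X} \big[ f(y) + L \, \dist_1(x,y) \big], \qquad f_L^+(x) = \sup_{y \in X} \big[ f(y) - L \, \dist_1(x,y) \big]. $$
These functions are $L$-Lipschitz and bounded by $2$ in absolute value. Since $f$ is $\dist_1$-continuous,
\begin{equation}
\sup_L f_L^- = f = \inf_L f_L^+ \qquad \text{everywhere}.
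\label{eq_sandwich}
\end{equation}
By continuity again, in the definition of $f_L^{\pm}$ it suffices to consider $y = (z, x_{n+1}, x_{n+2}, \ldots)$, where $n \geq 1$ and $z$ runs over a countable dense subset of $X_1 \times \ldots \times X_n$. Hence $f_L^{\pm}$ are measurable. Enumerate the functions $f_L^{\pm}/L$ as $g_1, g_2, \ldots$ and set
$$ h_n = \sum_{j=1}^{\infty} 2^{-j-1} |g_j - E_n g_j|. $$
Then $h_n$ is bounded, measurable and $1$-Lipschitz, and $\int h_n \to 0$. Lemma \ref{lem_majorant} provides bounded $1$-Lipschitz Borel functions $H_n \geq h_n$ that satisfy (\ref{eq_exhaust}), with $\int H_n \to 0$.

\medskip We construct $n_1 < n_2 < \ldots$ and $i_1 < i_2 < \ldots$ inductively, writing $I_k = \{i_1, \ldots, i_k\}$ and $I_0 = \emptyset$. At step $k$, first use Lemma \ref{lem_finite} to choose $n_k$ with
$$ \int S_{I_{k-1}} H_{n_k} \leq 2^{-k}. $$
Then apply Lemma \ref{lem_step} to the functions $S_{I_{k-1}} H_{n_j}$, $j \leq k$, and choose $i_k$ with
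$$ \int S_{I_k} H_{n_j} \leq \int S_{I_{k-1}} H_{n_j} + 2^{-k} \qquad \qquad (j = 1, \ldots, k). $$
It follows that $\int S_{I_l} H_{n_k} \leq 3 \cdot 2^{-k}$ whenever $l \geq k$. Let $I = \{i_1, i_2, \ldots\}$. By (\ref{eq_exhaust}) and monotone convergence, $\int S_I H_{n_k} \leq 3 \cdot 2^{-k}$. Therefore, for almost every $x$,
$$ \sup_{M(I,x)} h_{n_k} \leq S_I H_{n_k}(x) \longrightarrow 0. $$
For such $x$, every $g_j$ is the uniform limit on $M(I,x)$ of the continuous functions $E_{n_k} g_j$. So all $f_L^{\pm}$ are continuous on $M(I,x)$ in the product topology. By (\ref{eq_sandwich}), the restriction of $f$ to $M(I,x)$ is both lower and upper semi-continuous.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm_product}]
Suppose that (\ref{eq_cond}) fails for $r$. For each $N \geq 8$, choose a finite subset of $\{ i \, ; \, N_i(r) = N \}$ such that the sum of $m_i(r)$ over the rest of this set is at most $2^{-N}$. Let $A$ be the union of these finite subsets. Then $\sum_{i \notin A} m_i(r) < \infty$. Partition $\NN$ into finite blocks, namely the singletons outside $A$ and the non-empty sets among
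$$ C_j = \{ i \in A \, ; \, 8^j \leq N_i(r) < 8^{j+1} \} \qquad \qquad (j \geq 1). $$
For each block $C$ we construct a function $h_C \geq 0$, depending only on the coordinates in $C$ and $(1/r)$-Lipschitz for $\dist_1$, such that
\begin{equation}
\sum_C \sigma(h_C > 0) < \infty, \qquad \qquad S_i h_C \geq \frac18 \ \text{ everywhere, for all } i \in C.
\label{eq_blocks}
\end{equation}
For a singleton $C = \{i\}$ outside $A$, take $h_C(x) = (1 - d_i(x_i, z_i)/r)_+$, where the open ball of radius $r$ around $z_i$ has measure at most $2 m_i(r)$.

For $i \in C_j$, a maximal $r$-separated subset of $X_i$ has at least $8^j$ points. Map it onto the grid $\{0, \frac18, \ldots, \frac78\}^j$. Extending each coordinate by McShane's formula, we obtain a $(1/r)$-Lipschitz map $\psi_i: X_i \to (\RR^j, \| \cdot \|_{\infty})$. Set
$$ h_{C_j}(x) = \bigg( \frac14 - \min_{v \in \ZZ^j} \Big\| \sum_{i \in C_j} \psi_i(x_i) - t_j - v \Big\|_{\infty} \bigg)_+. $$
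The average of $\sigma(h_{C_j} > 0)$ over $t_j \in [0,1]^j$ is $2^{-j}$, and we fix $t_j$ for which this measure is at most $2^{-j}$. The grid is $(1/16)$-dense modulo $\ZZ^j$, so (\ref{eq_blocks}) holds.

\medskip Let $Z$ be the set of all $x$ for which $h_C(x)$ does not tend to zero as $C$ runs through the blocks. By the Borel--Cantelli lemma, $\sigma(Z) = 0$. By a {\it component} we mean an equivalence class of the relation $\dist_1(x,y) < \infty$. Since $\sum_C |h_C(x) - h_C(y)| \leq \dist_1(x,y)/r$, the set $Z$ is a union of components.

If $I$ is infinite, then $M(I,x)$ meets continuum many components of $Z$. To see this, note that only finitely many $X_i$ have diameter less than $r$, since for them $N_i(r) = m_i(r) = 1$. So we may choose $i_1, i_2, \ldots \in I$ in distinct blocks, with each $X_{i_k}$ of diameter at least $r$. Use the coordinates $i_1, i_3, \ldots$ to make $h_C \geq 1/8$ on their blocks, which places the point in $Z$. Give each of the coordinates $i_2, i_4, \ldots$ one of two fixed values at distance at least $r$. Two assignments that differ infinitely often yield different components.

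There are at most continuum many sets $M(I,x)$ with $I$ infinite. Well-order them so that each has fewer than continuum many predecessors. By transfinite induction, assign to each of them two components of $Z$ which meet it and have not been used before, and color one red and the other blue. Let $f$ be the indicator of the union of the red components. It vanishes outside the null set $Z$, so it is measurable. It is constant on each component, so it is Lipschitz. By construction, it takes both values on every $M(I,x)$ with $I$ infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FK} Faifman, D., Klartag, B., {\it Lipschitz functions on the infinite-dimensional torus.} Commun. Contemp. Math. 18 (2016), no. 1, 1550029. arXiv:1411.1620.

\bibitem{FKM} Faifman, D., Klartag, B., Milman, V., {\it On the oscillation rigidity of a Lipschitz function on a high-dimensional flat torus.} Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014. arXiv:1402.5589.

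\bibitem{gowers} Gowers, W. T., {\it Lipschitz functions on classical spaces.} European J. Combin. 13 (1992), 141--151.

\bibitem{HK} Ho{\l}ubowski, W., Kusi\'nski, S., {\it On the methods of reduction of some types of Marczewski--Burstin measurable functions to continuous functions on products of perfect sets.} arXiv:2506.06458.

\bibitem{maurey} Maurey, B., {\it Some deviation inequalities.} Geom. Funct. Anal. 1 (1991), 188--197.

\bibitem{mcshane} McShane, E. J., {\it Extension of range of functions.} Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{milman} Milman, V. D., {\it A new proof of A. Dvoretzky's theorem on cross-sections of convex bodies.} Funkcional. Anal. i Prilo\v{z}en. 5 (1971), no. 4, 28--37.

\bibitem{MS} Moran, G., Strauss, D., {\it Countable partitions of product spaces.} Mathematika 27 (1980), 213--224.

\bibitem{OS} Odell, E., Schlumprecht, T., {\it The distortion problem.} Acta Math. 173 (1994), 259--281.

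\bibitem{talagrand} Talagrand, M., {\it Transportation cost for Gaussian and other product measures.} Geom. Funct. Anal. 6 (1996), 587--600.

\end{thebibliography}

\end{document}
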